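\documentclass[12pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brt}{\mathrm{Br}_{\mathrm t}}
\newcommand{\Brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\rsw}{\mathrm{rsw}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
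\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On geometric Brauer groups of singular and open varieties in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a smooth projective variety $X$ over a finitely generated field $k$ of characteristic $p>0$, Li and Qin proved that the Tate conjecture for divisors holds if and only if $\Br(X_{k^s})^{G_k}[p^\infty]$ has finite exponent, and that invariant classes come from $\Brnr(K(X))$ up to finite exponent. We extend both statements to all smooth varieties, using tame classes and without resolution of singularities. Tameness can be dropped when the boundary has codimension at least two. For a proper variety with arbitrary singularities, we show that the Tate conjecture on the smooth locus forces $\Br(X_{k^s})^{G_k}$ to have finite exponent. This is false in characteristic zero. We also show that the Tate conjecture is equivalent to the finiteness of the image of $\Brnr(K(X))$.
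\end{abstract}

\section{Introduction}
For a scheme $X$, let $\Br(X)$ be the torsion subgroup of $H^2_{\mathrm{et}}(X,\GG_m)$. For a finitely generated field $K$, the \emph{unramified Brauer group} $\Brnr(K)$ consists of the classes in $\Br(K)$ which extend over every DVR with fraction field $K$. Throughout, $k$ is a finitely generated field of characteristic $p>0$, and $X^s=X\otimes_kk^s$. We state the Tate conjecture for divisors for an arbitrary variety.

\begin{conj}[$T^1(X,\ell)$]
For a variety $X$ over $k$ and a prime $\ell\neq p$, the image of $\Pic(X)$ spans $H^2(X^s,\QQ_\ell(1))^{G_k}$.
\end{conj}

Suppose that $X$ is smooth, projective and geometrically integral. Li and Qin \cite[Thm.~1.2]{LQ} proved that $T^1(X,\ell)$ holds if and only if $\Br(X^s)^{G_k}[p^\infty]$ has finite exponent, and that the cokernel of $\Brnr(K(X))\to\Br(X^s)^{G_k}$ has finite exponent. The boundedness of the $p$-primary part is due to D'Addezio \cite{DAd} for abelian varieties, and was proved independently by Lazda and Skorobogatov \cite{LS} for K3 surfaces.

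Two new phenomena occur for a general variety. If $X$ is singular, a non-zero Brauer class can vanish at the generic point. Over $\QQ$, such classes can make the Galois-invariant geometric Brauer group of a proper rational surface infinite (Example \ref{exzero}). If $X$ is not proper, wild ramification at infinity can produce invariant classes of any $p$-power order (Example \ref{exwild}).

Call $\alpha\in\Br(X^s)$ \emph{tame} if it vanishes in $\Br(\kappa(\eta)_v^{sh})$ for every generic point $\eta$ of $X^s$ and every discrete valuation $v$ of $\kappa(\eta)$ trivial on $k^s$. The tame classes form a subgroup $\Brt(X^s)$ containing all the prime-to-$p$ torsion. If $X$ is proper, then $\Brt(X^s)=\Br(X^s)$ by the valuative criterion. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be any geometrically integral variety over $k$. Let $K=K(X)$, and let $U\subseteq X$ be a smooth dense open subset.
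\begin{enumerate}[\rm(1)]
\item The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $T^1(U,\ell)$ holds for one, or equivalently every, prime $\ell\ne p$;
\item $\Brt(U^s)^{G_k}[p^\infty]$ has finite exponent;
\item $\Brt(X'^s)^{G_k}$ has finite exponent for every integral variety $X'$ birational to $X$;
\item $\Br(X'^s)^{G_k}[p^\infty]$ has finite exponent for every normal projective variety $X'$ birational to $X$;
\item the image of $\Brnr(K)\to\Br(U^s)$ is finite.
\end{enumerate}
\item In the diagram
$$\Brnr(K)\lra\Brt(U^s)^{G_k}\longleftarrow\Brt(X^s)^{G_k},$$
the cokernel of the left map and the kernel of the right map have finite exponent.
\item If $X$ is the complement of a closed subset of codimension $\geq2$ in an integral proper variety, then $\Br(X^s)/\Brt(X^s)$ has finite exponent.
\end{enumerate}
\end{thm}

For smooth projective $X=U$ this contains the theorem of Li and Qin, which is an input to our proof. Condition (e) sharpens it even in that case, since $\Br(X^s)^{G_k}$ can be infinite for an abelian surface \cite[Prop.~5.4]{DAd}. Away from $p$ and for smooth varieties, birational invariance is due to Qin \cite[Prop.~2.3]{Qin1}. For smooth $U$ over a finite field, he showed that the finiteness of one $\ell$-primary part implies that of the whole prime-to-$p$ part, and suggested that this holds over finitely generated fields \cite[\S5]{Qin2}. Part (1) confirms this.

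\begin{cor}\label{corsmooth}
Let $X$ be a smooth geometrically integral variety over $k$ which has a compactification with boundary of codimension $\geq2$. Then $T^1(X,\ell)$ holds if and only if $\Br(X^s)^{G_k}[p^\infty]$ has finite exponent, and the cokernel of $\Brnr(K(X))\to\Br(X^s)^{G_k}$ has finite exponent.
\end{cor}

This applies to the smooth locus of every geometrically normal, geometrically integral proper variety. The bound on the codimension is optimal by Example \ref{exwild}.

\begin{cor}\label{corsing}
Let $X$ be any variety over $k$, possibly reducible or non-reduced. Assume that each irreducible component receives a dominant rational map from a smooth projective geometrically integral variety over a finite extension of $k$ satisfying the Tate conjecture for divisors. Then $\Brt(X^s)^{G_k}$ has finite exponent, and $T^1(X,\ell)$ holds for all $\ell\neq p$. In particular, if $X$ is proper, then $\Br(X^s)^{G_k}$ has finite exponent.
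\end{cor}

The hypothesis holds when the components are dominated by products of curves, abelian varieties and K3 surfaces (see \cite[\S5]{Tat} and the references in \cite{LS}). By \cite{dJ1,Mor,Amb}, it holds for all $X$ if the Tate conjecture holds for smooth projective surfaces over finite fields. For proper reduced schemes over a finite field, Shuddhodan and Srinivas \cite{SS} deduced the $\ell$-adic Tate conjecture for divisors from the smooth case.

Our treatment of singularities rests on an unconditional substitute for Grothendieck's injectivity theorem.

\begin{thm}\label{kernel}
Let $X$ be any variety over $k$, and let $\eta$ run over the generic points of $X^s$. The kernel of
$$H^2(X^s,\GG_m)^{G_k}\lra\prod_\eta\Br(\kappa(\eta))$$
is the direct sum of a free abelian group and a group of finite exponent.
\end{thm}

\begin{rem}
Replacing condition (d) by the same condition on one arbitrary projective model would amount to proving the Tate conjecture for divisors (Example \ref{excone}). We leave one question open: for a fixed singular proper $X$, is the finiteness of the exponent of $\Br(X^s)^{G_k}[p^\infty]$ equivalent to $T^1(X,\ell)$? We show that both follow from $T^1(U,\ell)$. A positive answer would imply that $T^1(X,\ell)$ is independent of $\ell$, which we cannot prove for singular $X$.
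\end{rem}

\subsection*{Outline of Proofs}
For Theorem \ref{kernel}, we choose a proper hypercovering $Y_\bullet\to X$ which is smooth in low degrees. Line bundles descend along it after perfection by Bhatt--Scholze \cite{BS}, and this is the tool used in \cite{SS}. Perfection inverts $p$ on $\GG_m$, so it loses the torsion we wish to bound. We prove instead that descent holds up to one fixed power of $p$. (A related result is the cdh descent of $\QQ_p(j)$ in \cite{EM}.) Generically trivial classes are then controlled by points of abelian varieties and tori modulo finitely generated groups, as in Deligne's construction of $1$-motives \cite[\S10]{Del}.

For open varieties we pass to an alteration with normal crossing boundary. Residues of tame invariant classes are bounded by the Katz--Lang theorem. When the boundary is contracted to codimension $\geq2$, Kato's refined Swan conductor and the negativity of exceptional divisors bound all Swan conductors.

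Finally, an alteration need not inherit the Tate conjecture. To compare different primes, we combine a Galois alteration with the Godeaux--Serre construction. This produces a smooth projective variety whose obstruction to the Tate conjecture is the same as that of $U$.

\subsection*{Notations}
\subsubsection*{Fields}
We write $k^s\subseteq\bar k$ for separable and algebraic closures, and $G_k=\mathrm{Gal}(k^s/k)$. For a discrete valuation $v$ of a field $F$, the field $F_v^{sh}$ is the fraction field of the strict henselization of the valuation ring.

\subsubsection*{Varieties}
Varieties are separated schemes of finite type over a field. A variety $Y$ over a finite extension $k'/k$ is also regarded as a $k$-variety. The ring $k'\otimes_kk^s$ is a product of copies of $k'^s$, permuted transitively by $G_k$. Hence $\Br(Y^s)^{G_k}=\Br(Y\otimes_{k'}k'^s)^{G_{k'}}$.

\subsubsection*{Brauer groups}
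Cohomology is \'etale unless stated otherwise. For a regular integral variety $X$, we identify $H^2(X,\GG_m)=\Br(X)$ with the subgroup of $\Br(K(X))$ of classes which extend over all points of codimension one \cite{Ces}.

\subsubsection*{Abelian groups}
We write $M[\ell^\infty]$ for the $\ell$-primary torsion of $M$, and $V_\ell M=(\varprojlim M[\ell^n])\otimes\QQ$. As in \cite{LQ}, a homomorphism is \emph{almost injective} (resp.\ \emph{almost surjective}) if its kernel (resp.\ cokernel) has finite exponent, and an \emph{almost isomorphism} if it is both.

\section{Preliminaries}
We use the following two theorems. The first is \cite[Thm.~1.2, Cor.~1.3]{LQ}, whose prime-to-$p$ part relies on \cite{Pal,CHT,EKQ}.

\begin{thm}\label{LQ}
Let $Y$ be a smooth projective geometrically integral variety over $k$, and let $\ell$ be any prime, possibly $p$. Then $\Br(Y^s)^{G_k}[\ell^\infty]$ has finite exponent if and only if $Y$ satisfies the Tate conjecture for divisors, and in that case $\Br(Y^s)^{G_k}$ has finite exponent. The map $\Brnr(K(Y))\to\Br(Y^s)^{G_k}$ is always almost surjective.
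\end{thm}

\begin{thm}[de Jong]\label{dJ}
Let $\bar X$ be an integral proper variety over a field $F$, and let $X\subseteq\bar X$ be a dense open subset.
\begin{enumerate}[\rm(1)]
\item There is an alteration $g:Y\to\bar X$ with $Y$ smooth, projective and geometrically integral over a finite extension $F'/F$, such that $g^{-1}(\bar X\setminus X)$ is the support of a strict normal crossing divisor over $F'$. If $F$ is perfect, $g$ can be chosen generically \'etale.
\item If $X$ is geometrically integral, there are a finite purely inseparable extension $F'/F$, an integral smooth projective $F'$-variety $Y$, and a finite group $\Gamma$ of $F'$-automorphisms of $Y$, such that $K(Y)^\Gamma$ is a finite purely inseparable extension of $K(X)$.
\end{enumerate}
\end{thm}
Part (1) is \cite[Thm.~4.1, Rem.~4.2]{dJ1}. Part (2) is \cite[Thm.~5.13, Cor.~5.15]{dJ2}, applied over the perfect closure of $F$.

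For a finitely generated extension $K/k$, put
$$\I(K)=\mathrm{Im}\big(\Brnr(K)\lra\Br(K\otimes_kk^s)\big).$$
If $U$ is a regular integral variety with function field $K$, then $\Brnr(K)\subseteq\Br(U)$, and $\I(K)\subseteq\Brt(U^s)^{G_k}$. This section proves the following.

\begin{prop}\label{indep}
Let $K$ be the function field of a geometrically integral variety over $k$. If $\I(K)[\ell^\infty]$ has finite exponent for one prime $\ell$, possibly $p$, then $\I(K)$ is finite.
\end{prop}

\begin{lem}\label{transfer}
Let $K\subseteq L$ be finitely generated extensions of $k$.
\begin{enumerate}[\rm(1)]
\item If $L/K$ is finite, there is $d\ge1$ such that $d\alpha\in\I(K)$ for every $\alpha\in\Br(K\otimes_kk^s)$ whose restriction lies in $\I(L)$.
\item If $\Gamma$ is a finite group of $K$-automorphisms of $L$ and $L^\Gamma/K$ is purely inseparable, then $\I(K)\to\I(L)^\Gamma$ is an almost isomorphism.
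\item In general, $\I(K)\to\I(L)$ is almost injective.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Brnr$ is functorial for all field embeddings. Suppose $L^q\subseteq K$ for a power $q$ of $p$. The $q$-th power map $L\otimes_kk^s\to K\otimes_kk^s$ sends $L$ into $K$, so it sends $\I(L)$ into $\I(K)$. Both of its composites with the inclusion are $q$-th power maps, which act as multiplication by $q$ on Brauer groups.

Suppose $L/K$ is finite separable. The integral closure in $L$ of a DVR of $K$ is a finite free semilocal Dedekind algebra. Corestriction commutes with base change \cite[\S3.8]{CTS}, so it sends $\Brnr(L)$ into $\Brnr(K)$ and $\I(L)$ into $\I(K)$. We have $\mathrm{cores}\circ\mathrm{res}=[L:K]$, and $\mathrm{res}\circ\mathrm{cores}=\sum_{\gamma\in\Gamma}\gamma$ if $L/K$ is Galois with group $\Gamma$.

These two cases give (1), (2), and (3) for finite extensions. In general, choose a regular integral $K$-variety $V$ with function field $L$ and a closed point $x\in V$. A class which vanishes over $L\otimes_kk^s$ vanishes on $V\otimes_kk^s$, hence over $\kappa(x)\otimes_kk^s$. Now apply the finite case.
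\end{proof}

\begin{lem}\label{cofinite}
For every finitely generated field $K$ of characteristic $p$ and every $n\geq1$, the groups $\Brnr(K)[n]$ and $\Brnr(K)/n$ are finite.
\end{lem}
\begin{proof}
By Theorem \ref{dJ}(1), there is an integral smooth projective $\FF_p$-variety $\mathcal Y$ with $K(\mathcal Y)/K$ finite and separable. The group $\Br(\mathcal Y)[n]$ is a quotient of the finite group $H^2_{\mathrm{fppf}}(\mathcal Y,\mu_n)$. Spread out a Galois closure of $K(\mathcal Y)/K$ to a finite \'etale Galois cover $\mathcal V'\to\mathcal V$ of smooth $\FF_p$-varieties, with group $\Gamma$. Then
$$\ker\big(\Brnr(K)\to\Br(\mathcal Y)\big)\subseteq\ker\big(\Br(\mathcal V)\to\Br(\mathcal V')\big).$$
The groups $\cO(\mathcal V')^*$ and $\Pic(\mathcal V')$ are finitely generated \cite{Kah}. So $H^2(\Gamma,\cO(\mathcal V')^*)$ and $H^1(\Gamma,\Pic(\mathcal V'))$ are finite, and the right side is finite by the Hochschild--Serre spectral sequence. Thus $\Brnr(K)[n]$ is finite. Each primary part of $\Brnr(K)$ is therefore the sum of a divisible group and a finite group, which gives the second assertion.
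\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Take $Y/k'$ and $\Gamma$ as in Theorem \ref{dJ}(2). By Lemma \ref{transfer}(2) and Theorem \ref{LQ}, applied over the field of constants of $Y$, the map
\begin{equation}\label{eqY}
\I(K)\lra\Br(Y^s)^{G_k\times\Gamma}
\end{equation}
is an almost isomorphism.

There is a smooth complete intersection $W$ of dimension $3$ in a projective space over $k'$ on which $\Gamma$ acts freely. This is the construction of \cite[\S20]{Ser}; for finite $k'$ one uses the Bertini theorem of \cite{Poo}. Put $Z=(Y\times_{k'}W)/\Gamma$. It is smooth and projective over $k'$. It is geometrically connected, because $K(Y)^\Gamma\otimes_kk^s$ is a field and so $\Gamma$ permutes the components of $Y^s$ transitively. By corestriction,
\begin{equation}\label{eqZ}
\Br(Z^s)^{G_k}\lra\Br((Y\times W)^s)^{G_k\times\Gamma}
\end{equation}
is an almost isomorphism.

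A point of $W(k'^s)$ gives a splitting $\Br((Y\times W)^s)=\Br(Y^s)\oplus C$ of abelian groups. We claim that $C[\ell^\infty]$ has finite exponent. By \cite[Cor.~2.3]{LQ}, passing to $\bar k$ is almost injective on Brauer groups of smooth projective varieties. So we may work over $\bar k$, on one component of $Y$. For a smooth projective variety over $\bar k$, the group $\Br[\ell^\infty]$ is the sum of $(\QQ_\ell/\ZZ_\ell)^{r-\rho}$ and a group of finite exponent. Here $\rho$ is the Picard number, $r=b_2$ if $\ell\ne p$, and $r$ is the multiplicity of the slope $1$ in $H^2_{\mathrm{crys}}$ if $\ell=p$ (\cite[\S5.2]{CTS}, \cite[Thm.~A.1]{Sko}). By the weak Lefschetz theorem and the K\"unneth formula, taking the product with $W$ raises $r$ by one. It raises $\rho$ by at least one. The claim follows.

Hence the inclusion $\Br(Y^s)^{G_k\times\Gamma}\subseteq\Br((Y\times W)^s)^{G_k\times\Gamma}$ is almost surjective on $\ell$-primary parts. By \eqref{eqY} and \eqref{eqZ}, the group $\Br(Z^s)^{G_k}[\ell^\infty]$ has finite exponent. By Theorem \ref{LQ}, so does $\Br(Z^s)^{G_k}$. Going back through \eqref{eqZ}, the inclusion and \eqref{eqY}, we find that $\I(K)$ has finite exponent. It is finite by Lemma \ref{cofinite}.
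\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}
This section uses Theorem \ref{kernel}, Proposition \ref{residue} and Proposition \ref{wild}. Their proofs, in Sections \ref{secdescent}--\ref{secram}, are independent of it.

\begin{prop}\label{image}
Let $X$ be an integral variety over $k$ with function field $K$. There is $N\geq1$ such that, for every $\alpha\in\Brt(X^s)^{G_k}$, the image of $N\alpha$ in $\Br(K\otimes_kk^s)$ lies in $\I(K)$.
\end{prop}
\begin{proof}
Choose a compactification $\bar X$ and an alteration $g:Y\to\bar X$ as in Theorem \ref{dJ}(1). The class $g^*\alpha$ on $g^{-1}(X)^s$ is tame and invariant. By Proposition \ref{residue}, a fixed multiple of it lies in $\Br(Y^s)^{G_k}$. By Theorem \ref{LQ}, a further fixed multiple lies in $\I(K(Y))$. We conclude by Lemma \ref{transfer}(1).
\end{proof}

\begin{lem}\label{tate}
Let $X$ be a variety over $k$ and $\ell\neq p$. If $\Br(X^s)^{G_k}[\ell^\infty]$ has finite exponent, then $T^1(X,\ell)$ holds. The converse is true if $X$ is smooth and geometrically integral.
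\end{lem}
\begin{proof}
The groups $H^2(X^s,\mu_{\ell^n})$ are finite. So the hypothesis means that $(V_\ell\Br(X^s))^{G_k}=0$, and the Kummer sequence gives
$$0\lra N(X)\lra H^2(X^s,\QQ_\ell(1))\lra V_\ell\Br(X^s)\lra0,$$
where $N(X)$ is the span of the image of $\Pic(X^s)$. It is spanned by line bundles defined over one finite Galois extension. Taking norms, we see that $\Pic(X)$ spans $N(X)^{G_k}$. This proves the first assertion.

For the converse, it suffices to lift every invariant $\xi\in V_\ell\Br(X^s)$ to an invariant cohomology class. For smooth projective varieties this is possible by \cite[Thm.~5.3.1]{CTS}. Take $g:Y\to\bar X$ as above and put $V=g^{-1}(X)$. By Proposition \ref{residue}, $g^*\xi$ comes from $(V_\ell\Br(Y^s))^{G_k}$, so it has an invariant lift $c'\in H^2(V^s,\QQ_\ell(1))$. Let $c$ be any lift of $\xi$. Then $c'-g^*c\in N(V)$. The map $(V\otimes_k\bar k)_{\mathrm{red}}\to X\otimes_k\bar k$ is a proper generically finite map of smooth varieties, of some degree $d>0$. Its Gysin map $g_*$ is Galois equivariant, preserves divisor classes and satisfies $g_*g^*=d$. Thus $d^{-1}g_*c'$ is an invariant lift of $\xi$.
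\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}
\begin{proof}
Part (3) is Proposition \ref{wild}. Part (2) follows from Proposition \ref{image} for $U$ and Theorem \ref{kernel} for $X$.

By (2), the quotient $\Brt(U^s)^{G_k}/\I(K)$ has finite exponent. Proposition \ref{indep} and Lemma \ref{tate} now show that (b), and (a) for any given $\ell$, are each equivalent to (e). Proposition \ref{image} and Theorem \ref{kernel} for $X'$ show that (e) implies (c). Condition (c) implies (d), since every class on a proper variety is tame.

Assume (d). Take $Y$ and $\Gamma$ as in Theorem \ref{dJ}(2), and a power $q$ of $p$ with $(K(Y)^\Gamma)^q\subseteq K$. Let $(1:f_1:\dots:f_r)$ be a projective embedding of $Y/\Gamma$ over $k$. Then $(1:f_1^q:\dots:f_r^q)$ is a finite morphism $Y\to\PP^r_k$, and $f_i^q\in K$. Let $X'$ be the normalization in $K$ of its image. It is a normal projective model of $K$, with a finite surjection $\pi:Y\to X'$. Since $X'$ is normal, there is a norm $\pi_*\GG_m\to\GG_m$ on its small \'etale site. This induces a map $\Br(Y^s)^{G_k}\to\Br(X'^s)^{G_k}$.

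Let $\alpha\in\I(K)[p^\infty]$. Its restriction lies in $\I(K(Y))\subseteq\Br(Y^s)^{G_k}$. The norm of this restriction is a class in $\Br(X'^s)^{G_k}[p^\infty]$ equal to $\deg(\pi)\alpha$ at the generic point. Hence $\I(K)[p^\infty]$ has finite exponent, and (e) follows from Proposition \ref{indep}.
\end{proof}

\subsubsection*{Proof of Corollary \ref{corsmooth}}
\begin{proof}
By Theorem \ref{main}(3), the inclusion $\Brt(X^s)^{G_k}\subseteq\Br(X^s)^{G_k}$ is almost surjective. Apply (1) and (2) with $U=X$.
\end{proof}

\subsubsection*{Proof of Corollary \ref{corsing}}
\begin{proof}
Let $X_i$ be the reduced irreducible components. By Theorem \ref{LQ} and Lemma \ref{transfer}(3), each $\I(K(X_i))$ has finite exponent. By Proposition \ref{image} for the $X_i$, a fixed multiple of any class in $\Brt(X^s)^{G_k}$ vanishes at all generic points. Now use Theorem \ref{kernel} and Lemma \ref{tate}.
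\end{proof}

\section{Proper Descent up to Finite Exponent}\label{secdescent}
\begin{prop}\label{descent}
Let $X$ be a variety over a field of characteristic $p$, and let $\pi:Y_\bullet\to X$ be a proper hypercovering. Then $H^2(X,\GG_m)\to H^2(Y_\bullet,\GG_m)$ is almost injective.
\end{prop}

Let $\cP(T)$ be the Picard groupoid of line bundles on a scheme $T$, so that $\pi_0\cP(T)=\Pic(T)$ and $\pi_1\cP(T)=\cO(T)^*$. We first prove a uniform version, for line bundles, of the blow-up descent in \cite[\S4]{BS}.

\begin{lem}\label{blowup}
Let $A$ be a noetherian $\FF_p$-algebra, $T=\Spec A$ and $Z=\Spec A/\mathfrak a$. Let $f:Y\to T$ be proper and an isomorphism outside $Z$, and put $E=Y\times_TZ$. For a noetherian flat $A$-algebra $A'$, denote base change by a prime. There is a power of $p$, independent of $A'$, which kills the kernels and cokernels of the maps on $\pi_0$ and $\pi_1$ induced by
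$$\cP(T')\lra\cP(Y')\times_{\cP(E')}\cP(Z').$$
\end{lem}
\begin{proof}
We use the Zariski topology. Put $J=\mathfrak a\cO_Y$. For a coherent sheaf $\mathcal F$ on $Y$, the graded module $M=\bigoplus_nH^i(Y,J^n\mathcal F)$ is finitely generated over $\bigoplus_n\mathfrak a^n$ \cite[Prop.~3.3.1]{EGA}. Suppose $i>0$. Each $M_n$ is supported on $Z$, so some $\mathfrak a^e\subseteq A$ kills $M$. For $n$ at least the degrees of the generators, the transition map $M_{n+e}\to M_n$ has image $\mathfrak a^eM_n=0$. Hence there is $c\ge1$, depending on $\mathcal F$ and $i$, such that
\begin{equation}\label{AR}
H^i(Y,J^{n+c}\mathcal F)\lra H^i(Y,J^n\mathcal F)\quad\text{is zero for all }n\ge0.
\end{equation}
The same argument applies to the kernels and cokernels of $\mathfrak a^n\to H^0(Y,J^n)$. Fix one $c$ which works for these, and for $\mathcal F=\cO_Y$ with $i=1,2$. It works after any flat base change. For $m\geq n$, it follows that
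\begin{equation}\label{AR2}
H^1(Y,J^{n+2c}/J^{m+2c})\lra H^1(Y,J^n/J^m)\quad\text{is zero.}
\end{equation}
Indeed, by \eqref{AR} for $i=2$, the image of a class in $H^1(Y,J^{n+c}/J^{m+c})$ lifts to $H^1(Y,J^{n+c})$, and then \eqref{AR} for $i=1$ applies.

Put $\cU^n=\ker(\cO_Y^*\to(\cO_Y/J^n)^*)$ and $\cU_T=\ker(\cO_T^*\to\cO_Z^*)$. Let $q\geq4c+1$ be a power of $p$. We claim that, after any base change to $A'$, the cone $C$ of $\cU_T\to Rf_*\cU^1$ has cohomology sheaves killed by $q$ in degrees $\leq1$. This can be checked on stalks. So we drop the primes and assume that $A$ is local and $\mathfrak a\ne A$, keeping the same $c$.

If $1+x\in1+\mathfrak a$ becomes $1$ on $Y$, then $x^q$ lies in the kernel of $\mathfrak a^q\to H^0(Y,J^q)$, so $x^q=0$. If $1+y\in H^0(Y,\cU^1)$, then $y^q\in H^0(Y,J^q)$, so $y^q$ comes from $\mathfrak a$. This deals with degrees $-1$ and $0$.

Let $S_n$ be the image of $H^1(Y,\cU^n)\to H^1(Y,\cU^1)$. For $1\le n\leq m\leq2n$ we have $\cU^n/\cU^m\cong J^n/J^m$. So \eqref{AR2} with $m=2n$ shows that $H^1(Y,\cU^{n+2c})\to H^1(Y,\cU^n/\cU^{2n})$ is zero, whence $S_{n+2c}\subseteq S_{2n}$. Letting $n=2c+1,2c+2,\dots$, we get $S_{4c+1}=\bigcap_nS_n$.

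An element of this intersection is a line bundle $\mathcal L$ with a trivialization $s$ on $E$ which lifts to $\mathcal L/J^n\mathcal L$ for every $n$. The obstruction in $H^1(Y,J\mathcal L)$ to lifting $s$ to $Y$ comes from $H^1(Y,J^n\mathcal L)$ for every $n$. It vanishes by \eqref{AR} for $\mathcal F=\mathcal L$. A lift of $s$ has no zero on the closed fiber, hence none on $Y$. Thus $S_{4c+1}=0$. The $q$-th power map on $\cU^1$ factors through $\cU^q$, so $q$ kills $H^1(Y,\cU^1)$. This proves the claim.

Finally, the cone of
$$R\Gamma(T',\cO^*)\lra R\Gamma(Y',\cO^*)\times_{R\Gamma(E',\cO^*)}R\Gamma(Z',\cO^*)$$
is $R\Gamma(T',C)$, where the fiber product is derived. Its cohomology in degrees $\leq1$ is killed by $q^3$. The maps on $H^1$ and $H^0$ are the maps on $\pi_0$ and $\pi_1$ in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
For $x\in X$, put $X_x=\Spec\cO_{X,x}^{sh}$. For a scheme $T$ of finite type over $X$, define
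$$F(T)=\Big(\prod_{(x,n)\in X\times\mathbb N}\cP(T\times_XX_x)\Big)[1/p],$$
where $[1/p]$ is the sequential colimit along $\mathcal L\mapsto\mathcal L^{\otimes p}$. The repetition indexed by $n$ detects finite exponent: the functor $(M_x)_x\mapsto(\prod_{(x,n)}M_x)[1/p]$ on families of abelian groups is exact, and it vanishes precisely when one power of $p$ kills all the $M_x$.

Products and filtered colimits of groupoids commute with finite $2$-limits, in particular with fiber products and with the formation of descent data. So $F$ is an fppf stack. By Lemma \ref{blowup}, $F(T)\simeq F(Y)\times_{F(E)}F(Z)$ whenever $T$ is affine and $Y\to T$ is a proper surjection which is an isomorphism outside a closed subscheme $Z$ with preimage $E$. By \cite[Thm.~2.9]{BS}, these two properties imply that $F$ is a stack for the $h$-topology. A stack in groupoids satisfies descent for hypercoverings, so $F(X)\simeq\varprojlim_\Delta F(Y_\bullet)$.

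The groupoid $\varprojlim_\Delta\cP(Y_\bullet\times_XX_x)$ has $\pi_1$ and $\pi_0$ equal to the stalks at $x$ of the \'etale sheaves $\pi_*\GG_m$ and $R^1\pi_*\GG_m$. Therefore one power of $p$ kills $R^1\pi_*\GG_m$ and the kernel and cokernel of $\GG_m\to\pi_*\GG_m$. If $C$ is the cone of $\GG_m\to R\pi_*\GG_m$, then $H^1(X,C)$ has finite exponent. It surjects onto the kernel in question.
\end{proof}

\section{Proof of Theorem \ref{kernel}}
\subsection{Galois modules}
Call a discrete $G_k$-module $M$ \emph{small} if $nM$ is finitely generated for some $n\geq1$. Small modules form a Serre subcategory. Call $M$ \emph{good} if for every open subgroup $H\subseteq G_k$ there is $n\geq1$ such that $nM^H$ is a free abelian group. Equivalently, each $M^H$ is the sum of a free group and a group of finite exponent. It suffices to check this for all sufficiently small $H$.

Small modules are good. For an abelian variety $B/k$, the module $B(k^s)$ is good by the Lang--N\'eron theorem. The module $k^{s*}$ is good too: for a finite extension $k'/k$, the divisor map on a normal projective model over $\FF_p$ shows that $k'^*$ is the sum of a free group and a finite group of order prime to $p$.

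\begin{lem}\label{good}
Submodules and extensions of good modules are good. If two modules are isomorphic modulo small modules and one is good, so is the other.
\end{lem}
\begin{proof}
The assertion on submodules is clear. Let $0\to P'\to P\to P''\to0$ be an exact sequence of abelian groups with $nP'$ and $nP''$ free. The preimage of $nP''$ is isomorphic to $P'\oplus nP''$ and contains $nP$. So $n^2P$ is free. This gives the assertion on extensions.

It remains to show that $M/L$ is good when $M$ is good and $L$ is small. Choose $n$ such that $nL$ is free of finite rank. The map $n:M/L\to M/nL$ has kernel killed by $n$, so we may replace $L$ by $nL$. If $H$ acts trivially on $L$, then $H^1(H,L)=0$ and $(M/L)^H=M^H/L$. Write $M^H=F_1\oplus F_0\oplus T$, with $F_1$ free, $F_0$ free of finite rank, $T$ of finite exponent and $L\subseteq F_0\oplus T$. Some multiple of $(F_0\oplus T)/L$ is free, so the same holds for $M^H/L$.
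\end{proof}

\begin{lem}\label{weights}
For an abelian variety $B/k$, every $G_k$-equivariant homomorphism $\phi:B(k^s)\to k^{s*}$ is trivial.
\end{lem}
\begin{proof}
Spread out $B$ and take a closed point with residue field $\FF_q$. For $\ell\neq p$, the Frobenius eigenvalues on the Tate module $T_\ell B$ have absolute value $q^{1/2}$, so $\Hom_{G_k}(T_\ell B,\ZZ_\ell(1))=0$. Thus $\phi$ kills the prime-to-$p$ torsion. Let $x\in B(k')$ with $k'/k$ finite separable, and let $n$ be prime to $p$. Choose $y\in B(k^s)$ with $ny=x$. Then $\phi(y)$ is fixed by $G_{k'}$, so $\phi(x)\in(k'^*)^n$. As this holds for all such $n$, the structure of $k'^*$ gives $\phi(x)=1$.
\end{proof}

\subsection{The spectral sequence of a hypercovering}
\begin{proof}[Proof of Theorem \ref{kernel}]
Let $M\subseteq H^2(X^s,\GG_m)$ consist of the classes which vanish at all generic points. We show that $M$ is good. We may replace $k$ by a finite extension $k'$, because $k'^s/k^s$ is finite and pullback along it is almost injective by the norm.

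Choose a compactification $\bar X$ in which $X$ is dense. Using Theorem \ref{dJ}(1) in the construction of \cite[\S6.2]{Del}, we obtain a $3$-truncated proper hypercovering of $\bar X_{\bar k}$ by smooth projective varieties. We take its term of degree $0$ to be a disjoint union of alterations of the irreducible components. After enlarging $k$, it is defined over $k$ and all its connected components are geometrically connected. Take its coskeleton, let $Y_\bullet\to X$ be the restriction to $X$, and let $\bar Y_\bullet$ be the schematic closure of $Y_\bullet$ in the coskeleton. For $a\leq3$, the variety $\bar Y_a$ is smooth and projective, and $Y_a$ is a dense open subset of it.

Consider the spectral sequence of discrete $G_k$-modules
$$E_1^{a,b}=H^b(Y_a^s,\GG_m)\Rightarrow H^{a+b}(Y_\bullet^s,\GG_m),$$
and the analogous one $\bar E$ for $\bar Y_\bullet$, which maps to it. Since $Y_0$ is smooth, classes in $M$ vanish on $Y_0^s$. By Proposition \ref{descent}, $M$ maps almost injectively to the kernel of $H^2(Y_\bullet^s,\GG_m)\to H^2(Y_0^s,\GG_m)$. This kernel is an extension of a submodule of $E_2^{1,1}$ by $E_2^{2,0}/d_2(E_2^{0,1})$. By Lemma \ref{good}, the following three facts suffice.

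\smallskip
\emph{The module $E_2^{1,1}$ is good.} For $a\le3$, the abelian varieties $P^a=\Pic^0_{\bar Y_a/k,\mathrm{red}}$ form a complex. The map $P^a(k^s)\to\Pic(Y_a^s)$ has finitely generated kernel and cokernel, since the N\'eron--Severi group and the group of boundary divisors are finitely generated. By Poincar\'e reducibility, $P^\bullet$ is isomorphic in the isogeny category to the sum of a contractible complex and a complex $B^\bullet$ with zero differentials. An isogeny induces an almost isomorphism on $k^s$-points. So $E_2^{1,1}\cong B^1(k^s)$ modulo small modules.

\smallskip
\emph{The module $E_2^{2,0}$ is good.} Let $\Delta=\pi_0(\bar Y_\bullet)$, a simplicial finite set. Then $\bar E_2^{2,0}=H^2(\Delta,k^{s*})$. By the universal coefficient theorem, there is an equivariant almost injective map
\begin{equation}\label{torus}
\bar E_2^{2,0}\lra\Hom(H_2(\Delta,\ZZ),k^{s*})\subseteq(k^{s*})^r
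\end{equation}
for some $r$. Hence $\bar E_2^{2,0}$ is good. For $a\leq3$, the quotient $\cO(Y_a^s)^*/\cO(\bar Y_a^s)^*$ is finitely generated. So $\bar E_2^{2,0}\to E_2^{2,0}$ has finitely generated kernel and cokernel.

\smallskip
\emph{The module $d_2(E_2^{0,1})$ is small.} Let $B\subseteq P^0$ be the largest abelian subvariety killed by $P^0\to P^1$. By the argument for $E_2^{1,1}$, the composite $B(k^s)\to\bar E_2^{0,1}\to E_2^{0,1}$ has small cokernel. By Lemma \ref{weights} and \eqref{torus}, the image of $B(k^s)$ under $d_2:\bar E_2^{0,1}\to\bar E_2^{2,0}$ has finite exponent. The same then holds for its image in $E_2^{2,0}$.
\end{proof}

\section{Ramification along the Boundary}\label{secram}
\subsection{Swan conductors}
Let $A$ be an $\FF_p$-algebra, $a\in A$, $b\in A^*$ and $s\geq1$. Write $[a,b)_s\in\Br(A)[p^s]$ for the cup product of $b$ with the Artin--Schreier--Witt character of $(a,0,\dots,0)\in W_s(A)$. Then $p[a,b)_{s+1}=[a,b)_s$.

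Let $(F,v)$ be a complete discretely valued field of characteristic $p$ with $[F:F^p]<\infty$, with valuation ring $O$ and maximal ideal $\mathfrak m$. For $n\geq0$, let $\fil_n\subseteq\Br(F)[p^\infty]$ be generated by the symbols $[a,b)_s$ with $p^{s-1}v(a)\geq-n$. Note that $p\,\fil_n\subseteq\fil_{\lfloor n/p\rfloor}$. We use the following results of Kato \cite[\S\S3, 5, 6]{Kat}. The filtration is exhaustive, and $\fil_0$ consists of the classes split by an unramified extension. For $n\geq1$, there is an injective homomorphism
\begin{gather*}
\rsw_n:\fil_n/\fil_{n-1}\lra\Omega^2_O(\log)\otimes_O\mathfrak m^{-n}/\mathfrak m^{1-n},\\
[a,b)_s\longmapsto a^{p^{s-1}-1}\,da\wedge\dlog b.
\end{gather*}
All differentials are taken over $\FF_p$. The \emph{Swan conductor} of a class is the least $n$ such that the class lies in $\fil_n$.

Let $Y$ be a smooth connected variety over the separable closure of a finitely generated field of characteristic $p$, and let $E=\sum E_i$ be a strict normal crossing divisor. The sheaf $\Omega^2_Y(\log E)$ is locally free of finite rank. Let $R$ be the strict henselization of $Y$ at a point, and let $\Spec A$ be the complement of $E$ in $\Spec R$. For an effective divisor $D=\sum n_iE_i$, let $R(D)\subseteq A$ be the module of functions with poles bounded by $D$.

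The next lemma and its corollary belong to Kato's theory; see \cite[\S7]{Kat} and, for a general treatment, \cite{KM}. We include short proofs.

\begin{lem}\label{symbols}
Suppose that $\alpha\in\Br(A)[p^\infty]$ has Swan conductor at most $n_i$ along each $E_i$ meeting $\Spec R$. Then $\alpha$ is a sum of symbols $[a,b)_s$ with $a\in R(\lfloor D/p^{s-1}\rfloor)$ and $b\in A^*$.
\end{lem}
\begin{proof}
Choose a $p$-basis $u_1,\dots,u_r$ of $R$ consisting of units and of equations for the branches of $E$. Put $\Omega^j(D)=R(D)\otimes_R\Omega_R^j(\log E)$. Let $\gamma$ raise the coefficients of a form to the $p$-th power, in the basis given by the wedge products of the $\dlog u_i$.

The complex $\Omega^\bullet(D)$ is the direct sum, over $e\in\{0,\dots,p-1\}^r$, of the subcomplexes with coefficients in $R(D)\cap A^pu^e$. On such a summand, $d$ is the wedge product with $\sum e_i\dlog u_i$, so the summand is acyclic unless $e=0$. This gives the Cartier isomorphism
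\begin{equation}\label{cartier}
\gamma:\Omega^j(\lfloor D/p\rfloor)\stackrel{\cong}\lra H^j(\Omega^\bullet(D)).
\end{equation}
Since $\Pic(A)=0$, the exact sequence $0\to\GG_m/p\to\Omega^1\to\Omega^1/d\cO\to0$ of \'etale sheaves gives
$$\Br(A)[p]=\Omega^1_A/\big(dA+(\gamma-1)\Omega_A^1\big),$$
with $[a,b)_1$ corresponding to $a\dlog b$.

Suppose first that $p\alpha=0$. Represent $\alpha$ by $\omega\in\Omega^1(D')$ with $D'=\sum n_i'E_i\geq D$. If $n'_i>n_i$, then $\rsw_{n_i'}(\alpha)=0$ along $E_i$, which means that $d\omega\in\Omega^2(D'-E_i)$. By \eqref{cartier}, the map $H^2(\Omega^\bullet(D'-E_i))\to H^2(\Omega^\bullet(D'))$ is injective. So $d\omega=d\omega_1$ with $\omega_1\in\Omega^1(D'-E_i)$. By \eqref{cartier} again, $\omega-\omega_1\equiv\gamma(\omega_2)$ modulo $dA$, with
$$\omega_2\in\Omega^1(\lfloor D'/p\rfloor)\subseteq\Omega^1(D'-E_i).$$
Thus $\omega_1+\omega_2\in\Omega^1(D'-E_i)$ also represents $\alpha$. Repeating this, we reach $D'=D$, as required.

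Now suppose that $p^s\alpha=0$. The conductors of $p^{s-1}\alpha$ are bounded by $\lfloor D/p^{s-1}\rfloor$. By the first case, $p^{s-1}\alpha=\sum_j[a_j,u_j)_1$ with $a_j\in R(\lfloor D/p^{s-1}\rfloor)$. The class $\alpha-\sum_j[a_j,u_j)_s$ is killed by $p^{s-1}$, and its conductors are bounded by $D$. We conclude by induction on $s$.
\end{proof}

\begin{cor}\label{integral}
Let $\alpha\in\Br(Y\setminus E)[p^\infty]$ have Swan conductor $n_i$ along $E_i$, and put $D(\alpha)=\sum n_iE_i$.
\begin{enumerate}[\rm(1)]
\item If $D(\alpha)=0$, then $\alpha$ vanishes in $\Br(A)$ for every point of $Y$.
\item If $n_i>0$, then $\Omega^2_Y(\log E)(D(\alpha))|_{E_i}$ has a non-zero global section.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the symbols of Lemma \ref{symbols} have $a\in R$. Their characters vanish because $R$ is strictly henselian. In (2), $\rsw_{n_i}(\alpha)$ is a non-zero rational section. It is regular everywhere by Lemma \ref{symbols}, since $a^{p^{s-1}-1}da\wedge\dlog b\in\Omega^2(D(\alpha))$ for each symbol appearing there.
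\end{proof}

\subsection{Tame classes}
\begin{prop}\label{residue}
Let $Y$ be a smooth projective geometrically integral variety over $k$, and let $V$ be the complement of a strict normal crossing divisor $E=\sum E_i$ over $k$. Then $\Br(Y^s)^{G_k}$ has finite index in $\Brt(V^s)^{G_k}$.
\end{prop}
\begin{proof}
Put $E_i^\circ=E_i\setminus\bigcup_{j\neq i}E_j$. After a finite separable extension, each $E_i^\circ$ is geometrically connected and has a rational point. A tame class $\alpha$ has a Witt residue $\partial_i\alpha\in H^1(K(E_i^s),\QQ/\ZZ)$, which vanishes if and only if $\alpha$ extends over the generic point of $E_i^s$ \cite[\S\S1.4, 3.6]{CTS}. By purity, the common kernel of the $\partial_i$ is $\Br(Y^s)$.

If $\alpha$ has order prime to $p$, the Gysin sequence shows that $\partial_i\alpha$ is unramified on $(E_i^\circ)^s$. If $\alpha$ is $p$-primary, Corollary \ref{integral}(1) shows that $\partial_i\alpha$ vanishes over the fraction field of each strict henselization of $E_i^s$. So it is unramified on all of $E_i^s$.

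Let $S$ be a smooth geometrically connected $k$-variety with a rational point. By Katz--Lang \cite[Thms.~1, 2]{KL}, the group $H^1(S^s,\QQ/\ZZ)^{G_k}$ has finite prime-to-$p$ part, and is finite if $S$ is proper. Applying this to $E_i^\circ$ and $E_i$, we see that invariant tame classes have only finitely many possible residues.
\end{proof}

\subsection{Boundary of codimension two}
We need a form of the classical negativity lemma.

\begin{lem}\label{negative}
Let $g:Y\to\bar X$ be an alteration of integral proper varieties, with $Y$ regular, and let $H$ be an ample divisor on $Y$. Let $D\neq0$ be an effective real divisor on $Y$ whose image has codimension $\geq2$. Then $D$ has a component $D_0$ such that, if $C$ is the generic fiber of $D_0\to g(D_0)$, the degree of $D|_C$ with respect to $H$ is negative.
\end{lem}
\begin{proof}
Let $O$ be the local ring of $\bar X$ at a generic point of the image of $D$, and base change to $\Spec O$. All remaining components of $D$ lie in the closed fiber. Choose $\phi\neq0$ in the maximal ideal of $O$. Let $t>0$ be minimal such that $D'=t\,\mathrm{div}(\phi)-D$ is effective. Let $\Sigma$ be the union of the components of $\mathrm{div}(\phi)$ which do not appear in $D'$. It is a non-empty union of components of $D$.

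Suppose that $\Sigma$ does not meet $D'$. Then it is open and closed in the zero locus of $\phi$. Its image in the Stein factorization $\Spec B$ is therefore open in $\Spec B/\phi$, and it consists of closed points. So some maximal ideal of $B$ is minimal over $\phi$. This contradicts Krull's theorem, as the maximal ideals of $B$ have height $\dim O\geq2$.

Hence some component $C$ of $\Sigma$ meets $D'$. Then $D'|_C$ is non-zero and effective, and it is numerically equivalent to $-D|_C$.
\end{proof}

\begin{prop}\label{wild}
Let $\bar X$ be a geometrically integral proper variety over $k$, and let $X\subseteq\bar X$ be open with complement of codimension $\geq2$. Then $\Br(X^s)/\Brt(X^s)$ has finite exponent.
\end{prop}
\begin{proof}
Apply Theorem \ref{dJ}(1) over $k^s$ to get $g:Y\to\bar X^s$ with boundary $E$. Choose an ample divisor $H$ such that $\Omega_Y^2(\log E)^\vee(H)$ is globally generated. Then $\Omega^2_Y(\log E)$ is a subbundle of a sum of copies of $\cO_Y(H)$. Let $\alpha\in\Br(Y\setminus E)[p^\infty]$. By Corollary \ref{integral}(2), the line bundle $\cO(D(\alpha)+H)|_{E_i}$ has a non-zero section for every component $E_i$ of $D(\alpha)$.

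We claim that the divisors $D(\alpha)$ are bounded. Otherwise there are classes $\alpha_j$ such that the largest coefficient $m_j$ of $D(\alpha_j)$ tends to infinity and $D(\alpha_j)/m_j$ converges to an effective real divisor $D\neq0$. Take a component $E_i$ of $D$ and its generic fiber $C$ as in Lemma \ref{negative}. For large $j$, the divisor $E_i$ appears in $D(\alpha_j)$. A non-zero section on $E_i$ stays non-zero on $C$, so $(D(\alpha_j)+H)|_C$ has non-negative degree. Dividing by $m_j$ and passing to the limit contradicts the choice of $C$.

Since $p\,\fil_n\subseteq\fil_{\lfloor n/p\rfloor}$, there is thus a power $q$ of $p$ such that $D(q\alpha)=0$ for all $\alpha$. Let $\beta\in\Br(X^s)[p^\infty]$. Let $v$ be a discrete valuation of $K(X^s)$ trivial on $k^s$, and let $w$ extend it to $K(Y)$. Corollary \ref{integral}(1), at the center of $w$ on $Y$, shows that $q\beta$ vanishes over $K(Y)_w^{sh}$. This field has degree at most $d=\deg g$ over $K(X^s)_v^{sh}$. Hence $d!\,q\beta$ is tame. Classes of order prime to $p$ are always tame.
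\end{proof}

\section{Examples}
\begin{example}\label{exwild}
The codimension bound in Theorem \ref{main}(3) and Corollary \ref{corsmooth} cannot be lowered. Let $X=\Spec k[x,y^{\pm1}]$, which satisfies $T^1(X,\ell)$. The class $[x,y)_n$ is defined over $k$. Its residue along $y=0$ is a character of $k^s(x)$ of order $p^n$. So $\Br(X^s)^{G_k}[p^\infty]$ has infinite exponent.
\end{example}

\begin{example}\label{exzero}
Theorem \ref{kernel} and Corollary \ref{corsing} fail in characteristic zero. The mechanism is akin to the failure of the Lefschetz $(1,1)$-theorem for singular varieties \cite{BVS}. Let $C\subseteq\PP^2_\QQ$ be the cuspidal cubic $y^2z=x^3$. Then $\Pic(C_{\bar\QQ})=\ZZ\oplus\bar\QQ$, with $\cO(1)$ of class $(3,0)$. The line bundle of class $(2,1)$ defines a double cover $C\to\PP^1$. Let $X$ be the proper rational surface obtained by pinching $\PP^2$ along this map \cite{Fer}. The Mayer--Vietoris sequence for $\GG_m$ gives an equivariant injection
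$$\bar\QQ/3\ZZ\cong(\ZZ\oplus\bar\QQ)/\langle(3,0),(2,1)\rangle\lra H^2(X_{\bar\QQ},\GG_m),$$
whose image vanishes on $\PP^2_{\bar\QQ}$. So $\Br(X_{\bar\QQ})^{G_\QQ}$ contains a copy of $\QQ/\ZZ$ consisting of generically trivial classes.
\end{example}

\begin{example}\label{excone}
Let $S$ be a smooth projective geometrically integral variety over $k$, and let $X$ be a projective cone over it. Blowing up the vertex gives a $\PP^1$-bundle $P\to S$ with a section contracted to the vertex. Restriction to this section is an isomorphism $\Br(P^s)\cong\Br(S^s)$. Hence every class in $\Br(X^s)$ vanishes on $P^s$. By Theorem \ref{kernel}, the group $\Br(X^s)^{G_k}$ has finite exponent unconditionally. On the other hand, $X$ is birational to $P$, so the Tate conjecture for divisors on its smooth locus is equivalent to that on $S$.
\end{example}

\end{document}
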